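# Exact limit of free-space microwave-to-optical conversion efficiency for a given number of Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free-space microwave-to-optical conversion (MOC) with Rydberg atoms has been predicted to saturate at an efficiency of about 3/16 when the ensemble acts as a single dipole. Here, we determine the best efficiency over all three-dimensional arrangements of $N$ atoms and all drives, including dipole-dipole interactions, atomic loss and finite optical depth. For a paraxial Gaussian beam the limit has a closed form, and it is attained by a quarter-wavelength chain of atomic clouds with static drives. The microwave side is governed by one parameter, $x=(3\lambda_{\rm m}^2/4\pi^2w_0^2)N\gamma/\gamma'$, where $\gamma/\gamma'$ is the ratio of radiative decay to loss. The microwave efficiency passes 1/2 at $x\approx1.76$ and approaches unity as $1-4/x$. For tightly focused beams we prove two-sided bounds that agree to leading order at large $N$. No cavity or near-field antenna is needed.

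*Introduction.-* Coherent conversion between microwave and optical photons would link superconducting processors to fiber networks and bring optical photon counting to microwave sensing [1]. Rydberg atoms couple strongly to both bands and can perform this conversion in free space [2–5]. The high efficiencies reported there are normalized to the cross section of the atomic cloud, however. The end-to-end efficiency is far lower, mainly because the microwave beam is poorly matched to the atoms [6]. Cavities remove this mismatch [7,8], but give up free-space operation.

Lv *et al.* [9] quantified the mismatch by treating the ensemble as one "super-atom". For a Gaussian beam of waist $w_0\ge2\lambda_{\rm m}/\pi$ they found

$$\eta\le\xi\equiv\frac{3\lambda_{\rm m}^2}{4\pi^2w_0^2}\le\frac3{16},\tag{1}$$

and noted that an antenna, a cavity or an elongated cloud could evade this bound. The overlap of a single dipole with a beam is also known beyond the paraxial approximation [10]. For extended systems, photon collection has been optimized within chosen geometries, including Gaussian clouds [11], planar arrays [12] and end-fire chains [13]. Antenna theory gives the optimal current in a prescribed lossy structure [14]. To our knowledge, the optimum over *all* arrangements of a given number of lossy atoms has not been found.

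In this Letter, we find this optimum for MOC. We derive an upper bound that holds for every geometry and drive, and construct a converter that attains it in the paraxial limit, the same limit that underlies Eq. (1). We then treat tight focusing and identify when Eq. (1) applies. The detailed derivations are in Secs. S1–S6 below.

*Model.-* We divide the ensemble into sites $j=1,\dots,M$, numbered in the order in which the optical beam meets them. Site $j$ has position $\mathbf r_j$, unit dipole vector $\mathbf d_j$, optical depth $4c_j$, and $N_j$ atoms in the lower level of the microwave transition. The resources are

$$\sum_jN_j\le N,\qquad 4\sum_jc_j\le{\rm OD}.$$

In multiwave mixing, $N_j$ is a population set by the auxiliary drives. We therefore take it to be a real number that can be adjusted independently of $c_j$.

With $k=2\pi/\lambda_{\rm m}$, site $j$ radiates in the direction $\mathbf n$ with the pattern

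$$\mathbf e_j(\mathbf n)=\sqrt{3/2}\,[\mathbf d_j-\mathbf n(\mathbf n\cdot\mathbf d_j)]e^{-ik\mathbf n\cdot\mathbf r_j}.$$

We use the inner product $\langle\mathbf f,\mathbf g\rangle=\int\mathbf f^*\cdot\mathbf g\,d^2n/4\pi$, for which $\|\mathbf e_j\|=1$. The signal $b_{\rm in}$ arrives in a normalized mode $\mathbf f$, and $v_j=\langle\mathbf e_j,\mathbf f\rangle$.

For weak signals, and in the Markov approximation, the microwave excitation $S_j$, the optical spin wave $E_j$ and the optical amplitude $a_j$ behind site $j$ obey

$$\begin{aligned}\dot S_j&=-(\gamma'+i\delta_j)S_j-\gamma\sum_l\sqrt{N_jN_l}\,G_{jl}S_l-i\Omega_j^*E_j+\sqrt{2N_j\gamma}\,v_jb_{\rm in},\\ \dot E_j&=-(1+c_j)\gamma_eE_j-i\Omega_jS_j+\sqrt{2c_j\gamma_e}\,a_{j-1},\\ a_j&=a_{j-1}-\sqrt{2c_j\gamma_e}\,E_j,\qquad a_0=0.\end{aligned}\tag{2}$$

Here $\gamma$ is the single-atom radiative amplitude decay rate on the microwave transition, $\gamma'$ collects its other losses, and $\gamma_e$ is the optical decay rate. The Rabi frequencies $\Omega_j$ and detunings $\delta_j$ are set by the drives. The matrix $G$ is the full free-space dipole-dipole kernel, with $G_{jj}=1$ and $(G+G^\dagger)_{jl}/2=\langle\mathbf e_j,\mathbf e_l\rangle$.

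The efficiency $\eta$ is the number of photons in $a_M$ per input photon, for an initially unexcited ensemble. We write $\eta_{\rm opt}$ for its supremum over sites and drives.

For $M=1$, Eq. (2) is the model of Ref. [9], with intrinsic spin-wave decay $\gamma_e$. A site may also be a single atom, so our upper bounds do not rely on the super-atom approximation. Our constructions use that approximation only within each small site.

To describe a Gaussian beam at any focusing, we use the complex-source solution of Maxwell's equations [15],

$$\mathbf f=\sqrt K\,e^{-t}\,\mathbf e_0,\qquad t=B(1-\cos\vartheta),\qquad B=kz_R=k^2w_0^2/2.\tag{3}$$

Here $\vartheta$ is the angle from the beam axis $z$, $z_R$ is the Rayleigh range, and $\mathbf e_0$ is the pattern of a transverse dipole $\mathbf d_0$ at the focus. For any function $F(t)$,

$$\|F\mathbf e_0\|^2=\frac3{4B}\int_0^{2B}w|F|^2dt,\qquad w=1-\frac tB+\frac{t^2}{2B^2}\in[\tfrac12,1].$$

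Hence $K^{-1}=\frac3{8B}(1-\frac1{2B}+\frac1{4B^2})$, up to terms of order $e^{-4B}$. Note that $\xi=3/2B$, so the tightest beam of Ref. [9] has $B=8$.

*Microwave coupling.-* Define $R_j=N_j\gamma/\gamma'$, $R=N\gamma/\gamma'$ and the currents $m_j=\sqrt{2N_j\gamma}\,S_j$. The drive transfers excitations from $S_j$ to $E_j$ at the rate $P_j=2{\rm Re}(iS_j^*\Omega_j^*E_j)$. Equation (2) gives

$$\partial_{\rm time}\sum_j|S_j|^2+\sum_jP_j=|b_{\rm in}|^2-\Big\|b_{\rm in}\mathbf f-\sum_jm_j\mathbf e_j\Big\|^2-\sum_j\frac{|m_j|^2}{R_j}.\tag{4}$$

The detunings and the coherent dipole-dipole interaction have dropped out. For unit input, the power lost to escaping microwaves and to atomic decay is

$$Q(m)=\Big\|\mathbf f-\sum_jm_j\mathbf e_j\Big\|^2+\sum_j\frac{|m_j|^2}{R_j}.$$

For any test field $\mathbf g$, write $\langle\mathbf g,\mathbf f\rangle=\langle\mathbf g,\mathbf f-\sum_jm_j\mathbf e_j\rangle+\sum_jm_j\langle\mathbf g,\mathbf e_j\rangle$. The Cauchy–Schwarz inequality then yields

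$$Q(m)\ge\frac{|\langle\mathbf g,\mathbf f\rangle|^2}{\|\mathbf g\|^2+R\sup_{\mathbf r,\mathbf d}|\langle\mathbf e_{\mathbf r,\mathbf d},\mathbf g\rangle|^2},\tag{5}$$

where the supremum runs over all allowed positions and dipole vectors. This is a current bound of the type used for antennas [14], combined with the duality used in optimal experimental design [16]. A single test field thus constrains all geometries at once.

*Optical coupling.-* The corresponding optical balance is

$$P_j-\partial_{\rm time}|E_j|^2=|a_j|^2-|a_{j-1}|^2+|a_j-a_{j-1}|^2/c_j.\tag{6}$$

Summed over $j$, the right side is at least $|a_M|^2(1+4/{\rm OD})$, again by Cauchy–Schwarz. Adding Eq. (4) and integrating over time gives

$$\eta\le\eta_{\rm o}\big[1-\min_mQ(m)\big],\qquad\eta_{\rm o}=\frac{\rm OD}{{\rm OD}+4}.\tag{7}$$

This holds for any pulse shape and any time dependence of $\Omega_j$ and $\delta_j$, so it also covers storage followed by retrieval.

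Whether a desired current can actually be produced is a separate question, because the sites exchange power through $G$. For a trial current with all $m_j\ne0$, define the conjugate-matched loads

$$Z_j=1/R_j+(G^\dagger m)_j/m_j.\tag{8}$$

In Sec. S1 we prove the following matching rule. *If ${\rm Re}\,Z_j>0$ at every site, there are static drives and a distribution of the optical depth for which a continuous signal is converted with $\eta\ge\eta_{\rm o}[1-Q(m)]$.* The rule holds for any ordering of the sites, so one straight optical beam suffices for a chain.

*Conversion efficiency.-* Our main result concerns the paraxial limit $B\to\infty$ at fixed $x=\xi R$ and OD. Let $\theta\in(0,\pi/2)$ be the unique solution of

$$x=\frac{2\theta-\sin2\theta}{\pi\cos^2\theta}.\tag{9}$$

Then

$$\boxed{\;\lim_{B\to\infty}\eta_{\rm opt}=\frac{\rm OD}{{\rm OD}+4}\left[1-\exp\Big(-\frac4\pi\int_0^\theta\phi\tan\phi\,d\phi\Big)\right].\;}\tag{10}$$

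The optimum is attained by sites on the beam axis at $z_j=j\lambda_{\rm m}/4$, with the truncated Lorentzian populations

$$N_j\simeq\frac{\gamma'}{3\gamma}\left[\frac{\sec^2\theta}{1+z_j^2/z_R^2}-1\right]_+,\tag{11}$$

where $[y]_+=\max(y,0)$. The chain has length $L=2z_R\tan\theta$.

The proof has three steps. In Sec. S2 we construct the field left over by the optimal absorber, and show that in every transverse plane its modulus is largest on the axis. In Sec. S3 we insert this field into Eq. (5), which rules out any better three-dimensional arrangement. In Sec. S4 we show that the chain reaches the same value and satisfies the matching rule with its full dipole-dipole interaction.

Some values of Eq. (10) are:

| $\theta$ | $x$ | $\eta_{\rm opt}/\eta_{\rm o}$ | $L/z_R$ |
|---|---|---|---|
| $\pi/4$ | 0.363 | 0.211 | 2.00 |
| $\pi/3$ | 1.564 | 0.476 | 3.46 |
| 1.067 | 1.76 | 0.500 | 3.63 |
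| $5\pi/12$ | 10.06 | 0.808 | 7.46 |

For small $x$, $\eta_{\rm opt}/\eta_{\rm o}\simeq x$. For large $x$, $1-\eta_{\rm opt}/\eta_{\rm o}\simeq4/x$. If all atoms had the focal coupling and radiated only into the beam, the result would be $x/(1+x)$. Diffraction therefore costs a factor of four in atom number at high efficiency, but it imposes no ceiling.

A pure-loss channel has nonzero one-way quantum capacity only above $\eta=1/2$ [17]. At large OD, this threshold requires $x>1.76$. For $w_0=\lambda_{\rm m}$, where Eq. (1) allows 7.6%, the paraxial formula places the threshold at $N\approx23\,\gamma'/\gamma$ and $L\approx11\lambda_{\rm m}$.

We next drop the paraxial approximation. For every $B\ge3$ and every $R$, Sec. S5 shows that

$$\frac R{R+K}\le\frac{\eta_{\rm opt}}{\eta_{\rm o}}\le1-\frac{2\tau^2}{3R},\qquad\text{where}\quad\tau=\frac{3R}2\int[|\mathbf f|-\tau]_+\frac{d^2n}{4\pi}.\tag{12}$$

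The upper bound holds for any beam, Gaussian or not. For the Gaussian beam, $\tau^2\to\max|\mathbf f|^2=3K/2$ as $R\to\infty$. The two sides then agree to leading order:

$$1-\frac{\eta_{\rm opt}}{\eta_{\rm o}}=\frac{K\gamma'}{N\gamma}\,[1+o(1)].\tag{13}$$

For the beam that gives 3/16 in Eq. (1), $K\approx22.7$. Thus $R=23$ suffices for $\eta>0.5\,\eta_{\rm o}$, and $R=210$ suffices for $\eta>0.9\,\eta_{\rm o}$.

Finally, we recover the single-dipole limit. If all atoms have dipole vector $\mathbf d_0$ and lie within a distance $\ell$ of the focus, then (Sec. S6)

$$\eta\le\eta_{\rm o}\frac{\xi_0+Y}{1+Y},\qquad Y=\tfrac25R(k\ell)^2,\tag{14}$$

where $\xi_0=|\langle\mathbf e_0,\mathbf f\rangle|^2=\xi[1+O(1/B)]$. Equation (1) therefore follows when $R(k\ell)^2\ll\xi$.

The condition $\ell\ll\lambda_{\rm m}$ alone is not enough. In the lossless limit $R,{\rm OD}\to\infty$, two sites at an arbitrarily small separation reach $\eta\approx0.47$ for $B=8$. This is the atomic counterpart of end-fire superdirectivity [18].

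*Conclusion.-* We have obtained the exact paraxial limit of free-space MOC at given atom number and optical depth, together with an ensemble that attains it. The efficiency ceiling is set by these two resources, while focusing determines how many atoms are needed. At finite focusing we have the bounds (12) and the asymptote (13), but not the exact optimum.

The constructions assume site-resolved drives, an adjustable ratio $N_j/c_j$, and an optical mode that stays matched along the chain. Broadening within a site must be counted in $\gamma'$. Bandwidth and added noise are not optimized here. The same bounds apply to other linear interfaces between lossy dipoles and a Gaussian beam, such as terahertz receivers.

## Supplemental Material

### S1. The matching rule

Let $\mathsf A={\rm diag}(1/R_j)+(G+G^\dagger)/2$, which is positive definite. Put $\|y\|_{\mathsf A}^2=y^\dagger\mathsf Ay$ and $m^\circ=\mathsf A^{-1}v$. Then

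$$Q(m)=Q(m^\circ)+\|m-m^\circ\|_{\mathsf A}^2.$$

We may assume $Q(m)<1$. Suppose first that the drives act as the loads (8), that is,

$$i\delta_jS_j+i\Omega_j^*E_j=N_j\gamma Z_jS_j.\tag{S1}$$

For $b_{\rm in}=1$, the steady current $m'$ solves $\mathsf Lm'=2v$, with $\mathsf L={\rm diag}(1/R_j+Z_j)+G$. This matrix is invertible because its Hermitian part is at least $\mathsf A$.

Equation (8) says that $\mathsf Lm=2\mathsf Am$. Hence $y=m'-m$ satisfies $\mathsf Ly=2\mathsf A(m^\circ-m)$, and

$$\|y\|_{\mathsf A}^2\le{\rm Re}\,y^\dagger\mathsf Ly=2{\rm Re}\,y^\dagger\mathsf A(m^\circ-m).$$

Completing the square gives $\|m'-m^\circ\|_{\mathsf A}\le\|m-m^\circ\|_{\mathsf A}$. The powers $P_j=|m_j'|^2{\rm Re}\,Z_j$ are therefore nonnegative, and by Eq. (4)

$$\sum_jP_j=1-Q(m')\ge1-Q(m).$$

Now choose the optical parameters. Set $a_M=(\eta_{\rm o}\sum_jP_j)^{1/2}$ and $\kappa=4a_M/{\rm OD}$. Define $a_j\ge0$ and $c_j$ by

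$$a_j^2+\kappa a_j=\sum_{l\le j}P_l,\qquad c_j=(a_j-a_{j-1})/\kappa.$$

This is consistent at $j=M$, gives $4\sum_jc_j={\rm OD}$, and satisfies the steady-state form of Eq. (6).

It remains to realize the loads. The third line of Eq. (2) fixes $E_j$, and the second line then fixes $\Omega_j$. Multiply Eq. (S1) by $2S_j^*$. Its real part holds by Eq. (6), and its imaginary part fixes the real detuning $\delta_j$. If some $m_j'=0$, then $c_j=0$ and we take $\Omega_j=0$.

We have thus built a steady state of Eq. (2) with $\eta=a_M^2\ge\eta_{\rm o}[1-Q(m)]$. It is unique and stable, because Eqs. (4) and (6) show that the system decays without input.

### S2. The test field

Let an overbar denote the average over $\psi\in[0,2\pi]$. For ${\rm Re}\,s\ge0$ define

$$h(s)=\exp\big[-\overline{\log(s+p_\psi)}\big],\qquad p_\psi=|1+\sec\theta\cos\psi|+i\sec\theta\sin\psi.\tag{S2}$$

This is an outer function of the kind that appears in Szegő's extremal problem [19]. Since ${\rm Re}\,p_\psi\ge0$, it is analytic and has no zeros for ${\rm Re}\,s>0$. It is continuous up to the boundary, satisfies $h(s^*)=h(s)^*$, and has $1/h=O(1+|s|)$.

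For real $\zeta$ we have $|i\zeta+p_\psi|=|1+i\zeta+\sec\theta\,e^{i\psi}|$. Jensen's formula then gives

$$|h(i\zeta)|^2=\min\Big(\cos^2\theta,\frac1{1+\zeta^2}\Big).\tag{S3}$$

The phase $\chi(\zeta)=-\arg h(i\zeta)=\overline{\arg(i\zeta+p_\psi)}$ is continuous and nondecreasing, with values in $[-\pi/2,\pi/2]$.

Also $|h(\epsilon+i\zeta)|\le|h(i\zeta)|$ for $\epsilon>0$. By the Paley–Wiener theorem, $h(s)=\int_0^\infty g(t)e^{-st}dt$ for some $g\in L^2$. Plancherel's theorem, Eq. (S3) and Eq. (9) give

$$\int_0^\infty|g|^2dt=\frac12-\frac{\theta-\sin\theta\cos\theta}\pi=\frac12-\frac x2\cos^2\theta.\tag{S4}$$

Apply the Poisson formula to each $\ln|s+p_\psi|$ and substitute $\zeta=\tan\phi$. This yields

$$\ln h(1)=\frac2\pi\int_0^{\pi/2}\ln\min(\cos\theta,\cos\phi)\,d\phi=-\ln2-\frac2\pi\int_0^\theta\ln\frac{\cos\phi}{\cos\theta}\,d\phi.$$

An integration by parts gives

$$4h(1)^2=\exp\Big(-\frac4\pi\int_0^\theta\phi\tan\phi\,d\phi\Big).\tag{S5}$$

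The paraxial field with angular spectrum $g$, at radius $\rho=w_0\sqrt u$, is

$$U(u,s)=\int_0^\infty g(t)J_0(2\sqrt{ut})\,e^{-st}dt.$$

We claim that for all $u\ge0$ and ${\rm Re}\,s>0$,

$$|U(u,s)|\le|h(s)|\le\cos\theta.\tag{S6}$$

Fix $s$. The function $U$ is bounded and continuous in $u$. Since $\int_0^\infty e^{-yu}J_0(2\sqrt{ut})\,du=e^{-t/y}/y$, its Laplace transform for $y>0$ is

$$\tilde U(y)=\frac{h(s+1/y)}y=\exp\big[-\overline{\log\{1+y(s+p_\psi)\}}\big].$$

Therefore

$$-\frac{\tilde U'(y)}{\tilde U(y)}=\overline{\Big(y+\frac1{s+p_\psi}\Big)^{-1}}.$$

The right side is the Laplace transform of $q(u)=\overline{\exp[-u/(s+p_\psi)]}$, and $|q|\le1$ because ${\rm Re}(s+p_\psi)>0$. Inverting the transforms gives

$$uU(u)=\int_0^uq(u-u')U(u')\,du'.$$

Thus $|U(u)|\le V(u)\equiv u^{-1}\int_0^u|U|\,du'$. It follows that $V'=(|U|-V)/u\le0$, so $|U(u)|\le V(0^+)=|h(s)|$. This proves Eq. (S6). The form of $\tilde U$ is the one familiar from the Markov–Krein identity [20], which we do not need to invoke.

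### S3. Upper bound in Eq. (10)

Fix $\epsilon>0$ and let $g_\epsilon=e^{-\epsilon t}g$, which lies in $L^1\cap L^2$. In Eq. (5) take $\mathbf g=\sqrt{4B/3}\,g_\epsilon(t)\mathbf e_0$. Since $3K/4B\to2$ as $B\to\infty$,

$$\|\mathbf g\|^2\le\int_0^\infty|g|^2dt,\qquad\langle\mathbf f,\mathbf g\rangle\to\sqrt2\,h(1+\epsilon).$$

Consider a dipole $\mathbf d$ at $z=\zeta z_R$ and $\rho=w_0\sqrt u$. Its overlap with $\mathbf e_0$ contains the polarization factor $\mathbf d^*\cdot\mathbf d_0-(\mathbf n\cdot\mathbf d^*)(\mathbf n\cdot\mathbf d_0)$. The second term has modulus at most $\sin\vartheta$. Integrating over the azimuth therefore gives

$$\sqrt{\frac2\xi}\,|\langle\mathbf e_{\mathbf r,\mathbf d},\mathbf g\rangle|\le\left|\int_0^{2B}g_\epsilon\,J_0\Big(2\sqrt{ut(1-t/2B)}\Big)e^{-i\zeta t}dt\right|+\int_0^{2B}|g_\epsilon|\sin\vartheta\,dt.$$

The last term tends to zero by dominated convergence.

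Because $J_0$ is continuous and vanishes at infinity, $\sup_{y\ge0}|J_0(\nu y)-J_0(y)|\to0$ as $\nu\to1$. Dominated convergence then shows that the first integral tends to $U(u,\epsilon+i\zeta)$ uniformly in $u$ and $\zeta$. By Eq. (S6),

$$R\sup_{\mathbf r,\mathbf d}|\langle\mathbf e_{\mathbf r,\mathbf d},\mathbf g\rangle|^2\le\frac x2\cos^2\theta+o(1).$$

By Eq. (S4), the denominator in Eq. (5) is at most $1/2+o(1)$. Hence $Q\ge4h(1+\epsilon)^2-o(1)$, uniformly over all ensembles. Letting $\epsilon\to0$ and using Eqs. (7) and (S5) proves the upper bound.

### S4. The optimal chain

**Chain formulas.** Place dipoles $\mathbf d_0$ on the axis at $z_j=j\lambda_{\rm m}/4$. Then $\zeta_j=z_j/z_R=j\Delta$, with $\Delta=\pi/2B$. For $m_j=i^j\mu_j$,

$$\sum_jm_j\mathbf e_j=\mathbf e_0\sum_j\mu_je^{i\zeta_jt}.$$

For $n=|j-l|\ge1$ and $q_n=n\pi/2$, the transverse dipole kernel is

$$G_{jl}=\tfrac32e^{iq_n}\big(-iq_n^{-1}+q_n^{-2}+iq_n^{-3}\big)=i^n(\alpha_n-i\beta_n),$$

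where $\alpha_n=6/(\pi n)^2$ and $\beta_n=\frac32(q_n^{-1}-q_n^{-3})>0$.

Suppose $\mu_j\propto R_je^{-i\chi_j}$ with $\chi_j$ nondecreasing, and put $\phi_{\pm n}=|\chi_{j\pm n}-\chi_j|$. Equation (8) becomes

$$\begin{aligned}R_j{\rm Re}\,Z_j=1+R_j&+\sum_{n\ge1}R_{j+n}(\alpha_n\cos\phi_n+\beta_n\sin\phi_n)\\&+\sum_{n\ge1}(-1)^nR_{j-n}(\alpha_n\cos\phi_{-n}-\beta_n\sin\phi_{-n}).\end{aligned}\tag{S7}$$

**The current.** Define

$$W(\zeta)=\max\Big(1,\frac{\sec^2\theta}{1+\zeta^2}\Big),\qquad\sigma(\zeta)=\frac A{2\pi}(W-1)h(i\zeta),\qquad A=2\sqrt2\,h(1).$$

The function $\sigma$ is continuous and supported on $|\zeta|\le\tan\theta$, where $|h|=\cos\theta$. Equation (9) is equivalent to $\int(W-1)\,d\zeta=\pi x$.

By Eq. (S3), $Wh=1/[(1+s)(1-s)h(-s)]$ at $s=i\zeta$. In the left half-plane this function is $O(1/|s|)$, and its only pole is at $s=-1$. For $t>0$, Jordan's lemma gives $\frac1{2\pi}\int Whe^{i\zeta t}d\zeta=e^{-t}/2h(1)$. Consequently,

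$$\hat\sigma(t)\equiv\int\sigma e^{i\zeta t}d\zeta=\sqrt2\,e^{-t}-Ag(t)\qquad\text{for almost all }t>0.\tag{S8}$$

Take $\mu_j=\sqrt{4B/3}\,\Delta\,\sigma(\zeta_j)$ and $R_j=R|\mu_j|/\sum_l|\mu_l|$, omitting empty sites. Then $R_j=[1+o(1)][W(\zeta_j)-1]/3$, which is Eq. (11).

**The loss.** The Riemann sums $\hat\sigma_B(t)=\Delta\sum_j\sigma(\zeta_j)e^{i\zeta_jt}$ converge pointwise to $\hat\sigma$. By Parseval's identity,

$$\int_{-2B}^{2B}|\hat\sigma_B|^2dt=2\pi\Delta\sum_j|\sigma(\zeta_j)|^2\to\int_{-\infty}^\infty|\hat\sigma|^2dt.$$

Restricted to $[-2B,2B]$, they therefore also converge in $L^2$. By Eq. (S8), the first term of $Q$ tends to $A^2\int|g|^2dt$. The second term is $(\sum_j|\mu_j|)^2/R$, which tends to $A^2x\cos^2\theta/2$. Equation (S4) now gives

$$Q(m)\to A^2/2=4h(1)^2,$$

in agreement with the bound of Sec. S3.

**The loads.** We use Eq. (S7) with $\chi_j=\chi(\zeta_j)$. The functions $W$ and $\chi$ are uniformly continuous and of bounded variation. The following statements hold uniformly in $j$ as $B\to\infty$.

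1. Since $\sum_n\alpha_n<\infty$, the $\alpha_n$ terms add up to $R_j\sum_n[1+(-1)^n]\alpha_n+o(1)=R_j/2+o(1)$.
2. The terms $R_{j+n}\beta_n\sin\phi_n$ are nonnegative, because $0\le\phi_n\le\pi$.
3. The sum $\sum_n(-1)^n\beta_nR_{j-n}\sin\phi_{-n}$ is $o(1)$. For fixed $n_0$, its first $n_0$ terms tend to zero by uniform continuity of $\chi$. The rest is $O(1/n_0)$ by summation by parts. Indeed, the tails of $\sum_n(-1)^n\beta_n$ are $O(1/n_0)$, and the sequence $R_{j-n}\sin\phi_{-n}$ has uniformly bounded size and variation.

Thus $R_j{\rm Re}\,Z_j\ge1-o(1)$, which is positive for large $B$. The matching rule applies, and Eq. (10) follows.

### S5. Arbitrary focusing

**Upper bound.** The defining equation for $\tau$ has a unique positive solution, since its right side is continuous and nonincreasing in $\tau$. Take $\mathbf g=[|\mathbf f|-\tau]_+\mathbf f/|\mathbf f|$, and let $I=\int|\mathbf g|\,d^2n/4\pi=2\tau/3R$.

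Because $|\mathbf e_{\mathbf r,\mathbf d}|^2\le3/2$ in every direction, the denominator in Eq. (5) is at most

$$\|\mathbf g\|^2+\tfrac32RI^2=\|\mathbf g\|^2+\tau I=\langle\mathbf g,\mathbf f\rangle.$$

Hence $Q\ge\langle\mathbf g,\mathbf f\rangle\ge\tau I=2\tau^2/3R$. As $R\to\infty$ we have $I\to0$, which forces $\tau\to\max|\mathbf f|$ for a continuous pattern.

**Lower bound.** Use the chain of Sec. S4, at first infinite, with the weights

$$\pi_j=\frac1{4B}\int_{-2B}^{2B}e^{-|t|-i\zeta_jt}dt=\frac{1-(-1)^je^{-2B}}{2B(1+\zeta_j^2)}>0.$$

They satisfy $\sum_j\pi_je^{i\zeta_jt}=e^{-|t|}$ for $|t|\le2B$, and in particular $\sum_j\pi_j=1$.

Choose $R_j=R\pi_j$ and $\mu_j=y\sqrt K\,\pi_j$, with $y=R/(R+K)$. The chain then radiates exactly $y\mathbf f$, so

$$Q=(1-y)^2+y^2K/R=K/(R+K).$$

Equation (S7), with all phases zero, reads $R_j{\rm Re}\,Z_j=1+RX_j$, where

$$X_j=\Big[\pi_j+\sum_{n\ge1}(-1)^n\alpha_n(\pi_{j+n}+\pi_{j-n})\Big]+2\sum_{n\ \rm odd}\alpha_n\pi_{j+n}.$$

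For $|t|\le2B$ we have the Fourier series $1+2\sum_n(-1)^n\alpha_n\cos(n\Delta t)=3t^2/4B^2$. The bracket therefore equals

$$\frac3{8B^3}\,{\rm Re}\int_0^{2B}t^2e^{-(1+i\zeta_j)t}dt.$$

Evaluating the integral with $e^{-2iB\zeta_j}=(-1)^j$, its real part has modulus at most

$$\frac{2+(4B^2+4B+2)e^{-2B}}{1+\zeta_j^2}\le\frac3{1+\zeta_j^2}\qquad(B\ge3).$$

In the odd sum we keep only $n=1$ and use $1+\zeta_{j+1}^2\le e^\Delta(1+\zeta_j^2)$. This gives

$$2B(1+\zeta_j^2)X_j\ge\frac{12}{\pi^2}(1-e^{-2B})e^{-\pi/2B}-\frac9{4B^2}>0\qquad(B\ge3).$$

Finally, truncate the chain to $|j|\le J$. Since $2\sum_n\alpha_n=2$, each remaining $X_j$ changes by at most $2\max_{|l|>J}\pi_l$. All loads thus keep a positive real part for large $J$, while $Q\to K/(R+K)$. The matching rule proves the lower bound in Eq. (12).

### S6. Small ensembles

Take $\mathbf g=\mathbf f-\langle\mathbf e_0,\mathbf f\rangle\mathbf e_0$. Then $\langle\mathbf e_0,\mathbf g\rangle=0$ and $\|\mathbf g\|^2=\langle\mathbf g,\mathbf f\rangle=1-\xi_0$. For a dipole $\mathbf d_0$ with $|\mathbf r_j|\le\ell$,

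$$\|\mathbf e_j-\mathbf e_0\|^2\le k^2\|(\mathbf n\cdot\mathbf r_j)\mathbf e_0\|^2=\frac{k^2}5\big(2r_j^2-|\mathbf d_0\cdot\mathbf r_j|^2\big)\le\tfrac25(k\ell)^2.$$

Therefore $|\langle\mathbf e_j,\mathbf g\rangle|^2\le\frac25(k\ell)^2(1-\xi_0)$. Equation (5) gives $Q\ge(1-\xi_0)/(1+Y)$, which proves Eq. (14).

Now place two equally populated sites at $z=\pm\ell$ and let $R\to\infty$. Then $1-\min Q$ tends to the squared projection of $\mathbf f$ onto the span of their two patterns. As $k\ell\to0$, this span tends to that of the orthogonal patterns $\mathbf e_0$ and $\cos\vartheta\,\mathbf e_0$, whose squared norms are 1 and 2/5. Up to terms of order $e^{-2B}$, the squared projection is

$$K\Big(\frac3{4B}\Big)^2\left[\Big(1-\frac1B+\frac1{B^2}\Big)^2+\frac52\Big(1-\frac2B+\frac3{B^2}-\frac3{B^3}\Big)^2\right].$$

At $B=8$ this is $0.158+0.312\approx0.47$.

To attain this value, fix $R$ and $\ell$ and use the minimizing current $m^\circ$. Its two components are nonzero, and it is itself the steady state for the loads (8). One local power may be negative, but $P_1+P_2=1-Q(m^\circ)>0$.

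Send the optical beam first through the site with the larger power, so that $P_1>0$. For large $c_1$ and $c_2$, Eq. (6) has a real steady solution with $a_1^2\to P_1$ and $a_2^2\to P_1+P_2$. The last step of Sec. S1 then supplies the drives.
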